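# Optimal min-entropy uncertainty relation with quantum memory in the Garfinkle–Horowitz–Strominger dilaton black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the uncertainty game, a player holding a quantum memory tries to guess the outcomes of incompatible measurements. Hawking radiation degrades this memory. Its effect has been studied through von Neumann entropies of selected states, which do not determine the probability of winning. In this work we prove a min-entropy uncertainty relation with quantum memory whose constant is optimal for all mutually unbiased bases, in every dimension and for any number of rounds. It strictly improves the min-entropy bound of Dupuis, Fawzi and Wehner. We apply it to Dirac modes in the Garfinkle–Horowitz–Strominger (GHS) dilaton black hole, optimizing over all initial states and all measurements of the memory. For qubit observables we find the decay rate of the winning probability to leading order at low temperature. For observables of large dimension we find the limiting winning probability itself, which is a staircase function of the temperature. We also show that Bell pairs are optimal for one mode at every temperature, but not for many modes at high temperature.

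## 1. Introduction

The uncertainty principle limits how well the outcomes of two incompatible measurements can be predicted. For observables $Q$ and $R$ with eigenvectors $|q_x\rangle$ and $|r_y\rangle$, Maassen and Uffink [1] showed that $H(Q)+H(R)\ge\log(1/c)$. Here $c=\max_{x,y}|\langle q_x|r_y\rangle|^2$, and logarithms are to base two.

This relation can be read as a game. Bob prepares a state and gives a part $A$ to Alice. She measures one of the observables and announces which. Bob wins if he guesses her outcome. When Bob keeps a quantum memory $B$, Berta et al. [2] proved the entropic uncertainty relation (EUR)

$$S(Q|B)+S(R|B)\ge\log\frac1c+S(A|B).\tag{1}$$

Adabi et al. [3] tightened it with Holevo quantities.

Such relations have been examined near black holes by several authors [4,5]. Shahbazi, Haseli, Dolatkhah and Salimi [6] placed the memory outside a GHS black hole. They evaluated the bound of Ref. [3] for three one-parameter families of two-qubit states and found that it grows with the Hawking temperature. Later works give tighter von Neumann bounds for several measurements and memories [7].

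These results do not say how well Bob can actually play. Suppose that $N$ rounds are played in parallel, with independent basis choices $\Theta$ and outcomes $X$. Bob's best probability of guessing all outcomes is $2^{-H_{\min}(X|B\Theta)}$ [8]. A lower bound on the von Neumann entropy does not force this probability to decay exponentially.

The strongest earlier bound that we know in terms of the entanglement between $A$ and $B$ is due to Dupuis, Fawzi and Wehner [9]. Let $h$ be the binary entropy and $g(a)=h(a)+a-1$. For $N$ qubits measured in two complementary bases, they showed that

$$H_{\min}(A|B)=Ng(a),\quad 0\le a\le\tfrac12\qquad\Longrightarrow\qquad H_{\min}(X|B\Theta)\ge\frac{Na}{2}-O(1).\tag{2}$$

They obtain the rate $a$ only for the collision entropy, or after smoothing.

Our main result is the following relation. If each round uses one of $k$ mutually unbiased bases (MUBs) in dimension $d$, then for every integer $m\ge1$

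$$m\,H_{\min}(X|B\Theta)\ge N\log\frac1{\kappa_m}+H_{\frac m{m-1}}(A|B),\qquad \kappa_m=\frac1d+\Big(1-\frac1d\Big)k^{1-m}.\tag{3}$$

Here $H_\alpha$ is the sandwiched Rényi conditional entropy. Equality is attained for every $N$, every $m$ and every set of MUBs. We also prove a version for arbitrary bases. We then use these results to bound the game of Ref. [6] over all states, including states entangled across many modes.

This article is organized as follows. Section 2 describes the Hawking channel and the game. Section 3 proves Eq. (3) and its optimality. Section 4 treats the GHS black hole and gives examples with matching upper and lower bounds. Section 5 concludes.

## 2. The Hawking channel and the uncertainty game

A GHS black hole with mass $M$ and dilaton parameter $D<M$ has temperature $T=1/[8\pi(M-D)]$. We use the model of Ref. [6], in which Alice falls freely, Bob stays outside the horizon, and each Dirac mode is treated as a qubit. A mode of frequency $\omega$ decomposes into exterior and interior modes as

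$$|0\rangle\mapsto\sqrt\eta\,|0\rangle_I|0\rangle_{II}+\sqrt\gamma\,|1\rangle_I|1\rangle_{II},\qquad |1\rangle\mapsto|1\rangle_I|0\rangle_{II},\tag{4}$$

where $\gamma=(e^{\omega/T}+1)^{-1}\in(0,\frac12)$ and $\eta=1-\gamma$. Tracing out the interior gives an amplitude damping channel $\mathcal E$ with Kraus operators

$$K_0=\sqrt\eta\,|0\rangle\langle0|+|1\rangle\langle1|,\qquad K_1=\sqrt\gamma\,|1\rangle\langle0|.$$

A memory of $n$ modes undergoes $\mathcal E^{\otimes n}$. Its Kraus operators are $K_e=\bigotimes_iK_{e_i}$ for $e\in\{0,1\}^n$.

For $s\ge1$ and $\alpha=s/(s-1)$, the sandwiched conditional entropy [10] is defined by

$$2^{-H_\alpha(A|B)/s}=\inf_{\sigma_B}\big\|\sigma_B^{-1/2s}\rho_{AB}\,\sigma_B^{-1/2s}\big\|_\alpha ,$$

where $\sigma_B$ runs over invertible states. It is nonincreasing in $\alpha$, equals $H_{\min}$ at $\alpha=\infty$, and tends to $S(A|B)$ as $\alpha\to1$.

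We need two known facts about the channel. First, its quantum capacity is [11]

$$C(T)=\max_{0\le p\le1}\big[h(\eta p)-h(\gamma p)\big]\in(0,1).\tag{5}$$

Entanglement can thus be generated at any rate below $C(T)$ with fidelity tending to one.

Second, let $C_\alpha$ be the supremum of $-\frac1nH_\alpha(A|B)$ over all $n$ and all outputs of $\mathrm{id}\otimes\mathcal E^{\otimes n}$ with pure input. Cheng and Tomamichel [12, Theorem 4] proved that

$$\lim_{\alpha\downarrow1}C_\alpha=C(T).\tag{6}$$

Equation (6) is used only in Sec. 4.2.2.

In the general game Alice holds $N$ systems of dimension $d$. For each she chooses one of $k$ orthonormal bases, uniformly and independently. Let $P^\theta_x$ be the projector for the outcome string $x$ when her choices are $\theta$. After learning $\theta$, Bob applies a POVM $\{M^\theta_x\}$ to his whole memory. He wins with probability $\mathrm{tr}\,\rho_{AB}W$, where

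$$W=\mathbb E_\theta\,\Pi^\theta,\qquad \Pi^\theta=\sum_xP^\theta_x\otimes M^\theta_x,\qquad 0\le\Pi^\theta\le I .$$

The maximum of this probability over his POVMs is $2^{-H_{\min}(X|B\Theta)}$.

Near the black hole we take $k=2$ and $d=2^b$, and give Bob $n=bN$ modes. We write $V(N,b)$ for his winning probability, maximized over all initial states and all POVMs. By linearity, pure initial states suffice, and an additional classical record does not help him. Product strategies show that $V(\ell N,b)\ge V(N,b)^\ell$.

## 3. Min-entropy uncertainty relation in the presence of quantum memory

We first allow arbitrary bases. Let $c$ be the largest squared overlap between vectors of two different bases. Let $\hat c$ be the least number such that, for any two different bases, one can write

$$|\langle q_x|r_y\rangle|^2=a_x^{\mathsf T}b_y\qquad\text{with}\qquad\max_x\|a_x\|\,\max_y\|b_y\|\le\hat c .$$

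Clearly $c\le\hat c$. Taking $a_x$ to be the rows of the overlap matrix gives $\hat c\le\sqrt c$.

For MUBs, $\hat c=c=1/d$. For two qubit bases we also have $\hat c=c$. Indeed, after relabelling, the overlaps are $\frac12+(c-\frac12)(-1)^{x+y}$, so we can take $a_x=b_x=\big(2^{-1/2},(-1)^x\sqrt{c-1/2}\big)$.

Put $\kappa_m=\hat c+(1-\hat c)k^{1-m}$.

**Theorem 1.** *For every state $\rho_{AB}$, every integer $m\ge1$ and $\alpha=m/(m-1)$,*

$$m\,H_{\min}(X|B\Theta)\ge N\log\frac1{\kappa_m}+H_\alpha(A|B).\tag{7}$$

*For every set of MUBs and all $N$ and $m$, some state attains equality.*

The proof bounds all moments of $W$. Tomamichel, Fehr, Kaniewski and Wehner [13] controlled a similar operator through pairwise products of the $\Pi^\theta$. We need products of arbitrary length.

### 3.1 Products of the winning operators

Given basis strings $\theta_1,\dots,\theta_m$, call a round *unanimous* if all $m$ strings choose the same basis in it.

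**Lemma.** *If $\nu$ rounds are not unanimous, then*

$$\big\|\mathrm{tr}_A\big(\Pi^{\theta_1}\Pi^{\theta_2}\cdots\Pi^{\theta_m}\big)\big\|\le\hat c^{\,\nu}.\tag{8}$$

*Proof.* We use the matrix factorizations familiar from multilinear Schur multipliers [14]. Say that a scalar function $t(x_1,\dots,x_m)$ has *cost* at most $\mu$ if

$$t=T_1(x_1)T_2(x_2)\cdots T_m(x_m),\qquad\prod_j\max_x\|T_j(x)\|\le\mu ,$$

for rectangular matrices $T_j(x)$. Taking tensor products shows that the cost of a pointwise product is at most the product of the costs. A variable on which $t$ does not depend can be assigned identity matrices.

For a POVM $\{M_x\}$, the map $J=\sum_x|x\rangle\otimes\sqrt{M_x}$ is an isometry. The operator $\sum_xT(x)\otimes M_x$ is a compression by $J$ of the block-diagonal operator with blocks $T(x)\otimes I$. Its norm is therefore at most $\max_x\|T(x)\|$. For any POVMs $M^1,\dots,M^m$ it follows that

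$$\Big\|\sum_{x_1,\dots,x_m}t(x_1,\dots,x_m)\,M^1_{x_1}\cdots M^m_{x_m}\Big\|=\Big\|\prod_{j=1}^m\sum_xT_j(x)\otimes M^j_x\Big\|\le\mu .$$

The operator in Eq. (8) has this form with $t=\mathrm{tr}(P^{\theta_1}_{x_1}\cdots P^{\theta_m}_{x_m})$, which is a product over rounds. It suffices to show that a round costs at most $1$, and at most $\hat c$ if it is not unanimous.

Fix one round, and let $\theta_j$, $x_j$ and $|x_j\rangle$ now denote the basis, outcome and basis vector in that round. Then

$$t=\langle x_m|x_1\rangle\prod_{j=1}^{m-1}\langle x_j|x_{j+1}\rangle .\tag{9}$$

Each factor is an inner product of unit vectors, so $t$ costs at most $1$.

Suppose that the round is not unanimous. Let $i$ be the first index with $\theta_i\ne\theta_1$, and let $l$ be the last index with $\theta_l\neq\theta_m$. Since $\theta_{i-1}\ne\theta_i$, we have $l\ge i-1$. The factors in Eq. (9) with $j<i-1$ or $j>l$ are Kronecker deltas. They enforce $x_1=\dots=x_{i-1}$ and $x_{l+1}=\dots=x_m$.

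If $l=i-1$, then $t$ is a product of these deltas and $|\langle x_1|x_m\rangle|^2$, where $\theta_1\neq\theta_m$. This costs at most $\hat c$.

If $l\ge i$, the deltas let us replace the three factors $\langle x_{i-1}|x_i\rangle$, $\langle x_m|x_1\rangle$ and $\langle x_l|x_{l+1}\rangle$ by

$$\langle x_1|x_i\rangle\langle x_m|x_1\rangle\langle x_l|x_m\rangle=e_{x_1}^{\mathsf T}\,\Delta(x_i)\,U\,\Delta'(x_l)\,e_{x_m}.$$

Here the $e_x$ are coordinate vectors. With $y$ running over the basis $\theta_1$ and $z$ over the basis $\theta_m$, the matrices are

$$\Delta(x_i)=\mathrm{diag}_y\langle y|x_i\rangle,\qquad U_{yz}=\langle z|y\rangle,\qquad\Delta'(x_l)=\mathrm{diag}_z\langle x_l|z\rangle .$$

The matrix $U$ is unitary. Both diagonal matrices have norm at most $\sqrt c$, because $\theta_i\ne\theta_1$ and $\theta_l\ne\theta_m$. Since $1<i\le l<m$, the variables occur in the required order, with $\Delta U\Delta'$ counted as one matrix when $i=l$. These three factors thus cost at most $c\le\hat c$, and each remaining factor costs at most $1$. ∎

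### 3.2 The uncertainty relation

Expand $W^m$ as an average over independent strings $\theta_1,\dots,\theta_m$. The rounds are independently unanimous with probability $k^{1-m}$. The Lemma gives

$$\|\mathrm{tr}_AW^m\|\le\mathbb E\,\hat c^{\,\nu}=\kappa_m^N .\tag{10}$$

Now let $\Omega\ge0$, $s\ge1$ and $\alpha=s/(s-1)$. Hölder's inequality gives

$$\mathrm{tr}\,\rho\,\Omega\le\|\sigma_B^{-1/2s}\rho\,\sigma_B^{-1/2s}\|_\alpha\,\|\sigma_B^{1/2s}\Omega\,\sigma_B^{1/2s}\|_s .$$

By the Araki–Lieb–Thirring inequality, the $s$-th power of the last factor is at most $\mathrm{tr}\,\sigma_B\Omega^s\le\|\mathrm{tr}_A\Omega^s\|$. Optimizing over $\sigma_B$, we obtain

$$(\mathrm{tr}\,\rho\,\Omega)^s\le2^{-H_\alpha(A|B)}\,\|\mathrm{tr}_A\Omega^s\| .\tag{11}$$

With $\Omega=W$ and $s=m$, Eqs. (10) and (11) prove Eq. (7).

### 3.3 Optimality

Take $k$ MUBs. Let $B$ be a copy of $A$, and let Bob measure the complex conjugate of Alice's basis. In one round, $\Pi^\theta=\sum_x|x\bar x\rangle\langle x\bar x|$ is a projector of rank $d$.

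For $\theta\ne\theta'$, unbiasedness gives $\Pi^\theta\Pi^{\theta'}=|\Phi\rangle\langle\Phi|$, where $\Phi$ is the maximally entangled state. The average of the $k$ projectors therefore has one eigenvalue $1$, has $k(d-1)$ eigenvalues $1/k$, and vanishes elsewhere. For $N$ rounds this gives $\mathrm{tr}\,W^m=(d\kappa_m)^N$.

Choose $\rho=W^{m-1}/\mathrm{tr}\,W^{m-1}$. Testing the definition of $H_\alpha$ with $\sigma_B=I/d^N$, we find

$$\kappa_m^N\,2^{-H_\alpha(A|B)}\le(d\kappa_m)^N\|\rho\|_\alpha^m=\Big(\frac{\mathrm{tr}\,W^m}{\mathrm{tr}\,W^{m-1}}\Big)^m=(\mathrm{tr}\,\rho W)^m .$$

This is the reverse of Eq. (7), which completes the proof of Theorem 1. ∎

### 3.4 Comparison with the earlier bound

For two complementary qubit bases, $\kappa_m=\frac12+2^{-m}$. Let $a_m=1/(2^{m-1}+1)$. Then $h(a_m)=(m-1)a_m+\log(1+2^{1-m})$, and hence $g(a_m)+\log(1/\kappa_m)=ma_m$.

Since $H_\alpha\ge H_{\min}$, Eq. (7) gives $H_{\min}(X|B\Theta)\ge Na_m$ whenever the hypothesis of Eq. (2) holds with $a\ge a_m$. At $a=a_m$ this is twice the bound (2). Because $a_{m+1}>a_m/2$, the improvement is strict for every $a>0$.

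Equation (7) also uses $H_\alpha(A|B)$ with $\alpha$ near one, which can be much larger than $H_{\min}(A|B)$. This gives a further, unbounded gain at low Hawking temperature.

## 4. Entropic uncertainty lower bound in the GHS dilaton black hole

### 4.1 A bound for all initial states

**Theorem 2.** *For any two observables, any integer $m\ge2$ and $\alpha=m/(m-1)$, every initial state satisfies*

$$H_{\min}(X|B\Theta)\ge\frac1m\Big[N\log\frac1{\kappa_m}-n\log\Big(1+\frac{\eta^m}{(1-\gamma^\alpha)^{m-1}}\Big)\Big].\tag{12}$$

For MUBs the bracket tends to $n[1-\log(1+\eta\gamma^{\gamma/\eta})]>0$ as $m\to\infty$. The winning probability therefore decays exponentially in $n$ at every $T>0$.

*Proof.* We compare the output with a separable operator and treat one particle-number sector at a time, in the spirit of the Rains-information method [15]. Put $v=\eta/(1-\gamma^\alpha)$ and $u=v^{m-1}$, so that $\eta+\gamma^\alpha v=v$. The matrix

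$$F_\varphi=\begin{pmatrix}\sqrt\eta&e^{-i\varphi}\sqrt{\eta u}\\ e^{i\varphi}/\sqrt u&1\end{pmatrix}$$

has rank one. Averaging $F_\varphi YF_\varphi^\dagger$ over a uniform phase gives the completely positive map

$$\mathcal M(Y)=K_0YK_0^\dagger+\frac1{u\gamma}K_1YK_1^\dagger+\eta u\,|0\rangle\langle1|Y|1\rangle\langle0| .$$

It satisfies $\mathcal M^\dagger(I)=(1+\eta u)\,\mathrm{diag}(1/u,1)$.

Suppose first that the initial state $\psi$ has exactly $r$ empty memory modes. Let $\sigma=(\mathrm{id}\otimes\mathcal M^{\otimes n})(|\psi\rangle\langle\psi|)$. This operator has trace $(1+\eta u)^nu^{-r}$, and it is separable because each $F_\varphi$ has rank one.

For unit vectors $\xi$ on $A$ and $\zeta$ on $B$, Eq. (10) gives

$$\langle\xi\zeta|W^m|\xi\zeta\rangle\le\langle\zeta|\mathrm{tr}_AW^m|\zeta\rangle\le\kappa_m^N .$$

Hence $\mathrm{tr}\,\sigma W^m\le\kappa_m^N\,\mathrm{tr}\,\sigma$.

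Let $p_e=\|K_e\psi\|^2$, and let $w_e$ be the expectation of $W$ in the normalized vector $K_e\psi$. Dropping the terms of $\sigma$ that involve the last term of $\mathcal M$, and using Jensen's inequality, we obtain

$$\sum_ep_e\,(u\gamma)^{-|e|}\,w_e^m\le\kappa_m^N(1+\eta u)^nu^{-r}.\tag{13}$$

The number $|e|$ of created particles is binomial with parameters $r$ and $\gamma$, so

$$\sum_ep_e\,(u\gamma)^{|e|/(m-1)}=(\eta+\gamma^\alpha v)^r=v^r .\tag{14}$$

Hölder's inequality combines Eqs. (13) and (14) into

$$\Big(\sum_ep_ew_e\Big)^m\le\kappa_m^N(1+\eta u)^nu^{-r}v^{r(m-1)}=\kappa_m^N(1+\eta u)^n .$$

The sum on the left is the winning probability, and the bound does not depend on $r$.

For a general $\psi$, let $\Lambda_r$ project onto $r$ empty modes. The pinching inequality

$$|\psi\rangle\langle\psi|\le(n+1)\sum_{r=0}^n\Lambda_r|\psi\rangle\langle\psi|\Lambda_r\tag{15}$$

gives $V(N,b)\le(n+1)[\kappa_m^N(1+\eta u)^n]^{1/m}$. Apply this to $\ell N$ rounds, use $V(\ell N,b)\ge V(N,b)^\ell$, and let $\ell\to\infty$. The factor $n+1$ disappears, and Eq. (12) follows. ∎

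### 4.2 Examples

#### 4.2.1 Qubit observables at low temperature

Let $b=1$, $Q=\sigma_x$ and $R=\sigma_y$. Every complementary pair reduces to this one by a unitary on Alice's side. Write $V_n=V(n,1)$.

The channel multiplies the $x$ and $y$ Bloch components by $\sqrt\eta$. Independent Bell pairs therefore achieve

$$V_n\ge\Big(\frac{1+\sqrt\eta}2\Big)^n .\tag{16}$$

For the converse, take $m=\lfloor\log(1/\gamma)\rfloor+1$ in Eq. (12). Then $2^{1-m}<2\gamma$ and $\gamma^\alpha\le\gamma/2$. The second inequality gives $v\le1-\gamma/2$, so $\eta u\le e^{-m\gamma/2}$. Using $(1+e^{-y})/2\le e^{-y/2+y^2/8}$, we find for every $n$ that

$$\frac\gamma4-\frac{2\gamma}m-\frac{m\gamma^2}{32}\ \le\ -\frac1n\ln V_n\ \le\ -\ln\frac{1+\sqrt\eta}2=\frac\gamma4+O(\gamma^2).$$

The two sides agree to leading order. As $T/\omega\to0$, uniformly in $n$,

$$V_n=\exp\Big[-\frac n4\,e^{-8\pi\omega(M-D)}\big(1+O(T/\omega)\big)\Big].\tag{17}$$

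Thus no error-correcting code or collective measurement improves the leading-order exponent of Bell pairs.

Equation (2) cannot give this result. Bell pairs leave $H_{\min}(A|B)=-n(1-O(\gamma))$, so that bound yields an exponent of order at most $\gamma/\log(1/\gamma)$. This is smaller than the true exponent by a factor of order $\omega/T$.

#### 4.2.2 Observables of large dimension

Now let $Q$ and $R$ be any MUBs in dimension $d=2^b$. Suppose that $NC(T)$ is not an integer. We show that

$$\lim_{b\to\infty}V(N,b)=2^{-j},\qquad j=\big\lceil N\,(1-C(T))\big\rceil .\tag{18}$$

For the lower bound, Bob protects maximal entanglement with $\lfloor NC\rfloor=N-j$ of Alice's systems by a quantum code on all $bN$ modes. The rate is below $C$, so the fidelity tends to one. He prepares her other $j$ systems in an eigenstate of $Q$, and wins each of those rounds with probability at least $\frac12$.

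For the upper bound, fix $m$. Jensen's inequality gives

$$(\mathrm{tr}\,\rho W)^m\le\mathrm{tr}\,\rho W^m=\mathbb E\,\mathrm{tr}\,\rho Y,\qquad Y=\Pi^{\theta_1}\cdots\Pi^{\theta_m}.$$

Consider a term with fewer than $j$ unanimous rounds. It has $\nu\ge N-j+1>NC$.

The operator $\Omega=Y^\dagger Y$ is a product of $2m$ winning operators with the same non-unanimous rounds, and $0\le\Omega\le I$. By the Lemma, $\|\mathrm{tr}_A\Omega^s\|\le\|\mathrm{tr}_A\Omega\|\le2^{-b\nu}$ for every $s\ge1$.

By Eq. (6), we can fix $s$ so that $NC_\alpha<N-j+1$ for $\alpha=s/(s-1)$. The Cauchy–Schwarz inequality and Eq. (11) then give

$$|\mathrm{tr}\,\rho Y|^{2s}\le(\mathrm{tr}\,\rho\,\Omega)^s\le2^{-b(\nu-NC_\alpha)}.$$

This tends to zero as $b\to\infty$, uniformly over all strategies.

Every other term has $|\mathrm{tr}\,\rho Y|\le1$. The probability of at least $j$ unanimous rounds is at most $\binom Nj2^{(1-m)j}$. Therefore

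$$\limsup_{b\to\infty}V(N,b)\le\Big[\binom Nj2^{j}\Big]^{1/m}2^{-j}.$$

Letting $m\to\infty$ proves Eq. (18).

The limits may also be taken in the other order. Equation (7) with $m=b+1$ has $\kappa_m\le2^{1-b}$, so

$$-\frac1N\log V(N,b)\ge\frac{b-1-b\,C_{1+1/b}}{b+1}.$$

The same coding strategy gives $\lim_N-\frac1N\log V(N,b)\le1-C$, and the limit exists by supermultiplicativity. Together with Eq. (6), this shows that at every temperature

$$\lim_{b\to\infty}\lim_{N\to\infty}-\frac1N\log V(N,b)=1-C(T).\tag{19}$$

Since $S(A|B)\ge-nC$, the right side of Eq. (1) for the whole memory is at least $n(1-C)$. Equation (18) gives this state-independent bound a direct meaning. Divided by $\log d$ and rounded up, it is the number of rounds that Bob must leave to a coin toss.

#### 4.2.3 Optimality of Bell pairs

We return to the qubit game and ask when Eq. (16) is an equality.

**One mode.** Equality holds for $n=1$ at every temperature. Write Bob's two POVMs as $(I\pm B_0)/2$ and $(I\pm B_1)/2$, and put $G=B_0+iB_1$. Then

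$$(\mathrm{id}\otimes\mathcal E^\dagger)(W)=\frac12I+\frac14\begin{pmatrix}0&\mathcal E^\dagger(G)^\dagger\\ \mathcal E^\dagger(G)&0\end{pmatrix},$$

so it suffices to prove $\|\mathcal E^\dagger(G)\|\le2\sqrt\eta$.

Let $\mathcal E_*$ be the channel at $\gamma=\frac12$. After the labels of the interior mode are flipped, Eq. (4) at $\gamma=\frac12$ is symmetric in its two outputs. Hence $\mathcal E_*^\dagger(G)$ is a compression of the normal operator $B_0\otimes I+iI\otimes B_1$, and its norm is at most $\sqrt2$.

Put $F=(1-2\gamma)G+2\gamma\,\mathcal E_*^\dagger(G)$ and $f=1-2\gamma+\sqrt2\,\gamma$. Then $\|F\|\le2f$. The matrix $F$ has the same diagonal as $\mathcal E^\dagger(G)$, and its off-diagonal entries are $f$ times those of $G$. By concavity of the square root, $z=\sqrt\eta/f\ge1$. Thus

$$\mathcal E^\dagger(G)=\tfrac{z+1}2F-\tfrac{z-1}2\,\sigma_zF\sigma_z$$

has norm at most $2zf=2\sqrt\eta$. We conclude that

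$$V_1=\frac12\Big(1+\frac1{\sqrt{1+e^{-\omega/T}}}\Big).\tag{20}$$

**Maximally mixed marginal.** For every $n$, Bell pairs are optimal among states with $\rho_A=I/2^n$. This class contains the Bell-diagonal and Werner states of Ref. [6]. The statement follows from known multiplicativity results [16], and we include the short argument.

Let $\tau=\frac12[(1+\sqrt\eta)I-\gamma\sigma_z]$. Every output of $\mathcal E$ has Bloch vector within distance $\sqrt\eta$ of $(0,0,-\gamma)$, so it is at most $\tau$. The matrices $L_e=\tau^{-1/2}K_e$ therefore satisfy $\sum_e|\langle\xi|L_e|\zeta\rangle|^2\le\|\xi\|^2\|\zeta\|^2$, and their entries are nonnegative.

Let $\{L'_{e'}\}$ be another family obeying this inequality. Write $\xi=\sum_i|i\rangle\xi_i$ and $\zeta=\sum_l|l\rangle\zeta_l$. Minkowski's inequality gives

$$\sum_{e,e'}|\langle\xi|L_e\otimes L'_{e'}|\zeta\rangle|^2\le\sum_e\Big(\sum_{i,l}(L_e)_{il}\|\xi_i\|\|\zeta_l\|\Big)^2\le\|\xi\|^2\|\zeta\|^2 .$$

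By induction, every output of $\mathcal E^{\otimes n}$ is at most $\tau^{\otimes n}$. Alice's outcomes are uniform, so Bob wins with probability at most $2^{-n}(\mathrm{tr}\,\tau)^n$. This is the value in Eq. (16).

**Many modes at high temperature.** Without the condition on $\rho_A$, Bell pairs are beaten by an exponential factor when $T/\omega$ is large. We use a standard change of measure.

Let $\delta=1/100$ and $\gamma'=\frac12-\delta$. Taking $p=\frac12$ in Eq. (5) shows that the capacity at $\gamma'$ exceeds $\delta$. For large $n$, a quantum code therefore wins $\lfloor\delta n\rfloor$ rounds with probability at least $\frac34$ at noise $\gamma'$. By Eq. (15), some input with a fixed number $r$ of empty modes wins them with probability at least $3/[4(n+1)]$.

For this input, $K_e\psi$ depends on the noise only through the factor $[\gamma^{|e|}\eta^{r-|e|}]^{1/2}$. By Hoeffding's inequality, the terms with $\big||e|-\gamma'r\big|>n^{2/3}$ have total weight $o(1/n)$ at noise $\gamma'$. Passing from $\gamma'$ to $\gamma$ multiplies each remaining term by at least $2^{-n\,\mathsf d(\gamma'\|\gamma)-o(n)}$, where $\mathsf d$ is the binary relative entropy.

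Bob prepares Alice's other qubits in the top eigenstate of $\sigma_x+\sigma_y$. He wins each of those rounds with probability $\lambda=\cos^2(\pi/8)$. Hence

$$\liminf_{n\to\infty}\frac1n\log V_n\ge\log\lambda+\delta\log\frac1\lambda-\mathsf d(\gamma'\|\gamma).$$

As $T/\omega\to\infty$, we have $(1+\sqrt\eta)/2\to\lambda$ and $\mathsf d(\gamma'\|\gamma)\to1-h(\gamma')\le4\delta^2$. Also $\delta\log(1/\lambda)>\delta/5>4\delta^2$. So for all sufficiently large $T/\omega$, the ratio $V_n/V_1^n$ grows exponentially with $n$.

## 5. Conclusion

We proved a min-entropy uncertainty relation with quantum memory, Eq. (7), whose constant is optimal for every set of mutually unbiased bases. It rests on a bound for arbitrary products of winning operators.

In the GHS dilaton black hole this gives an explicit uncertainty bound for all initial states of any number of Dirac modes. It determines the low-temperature exponent of the qubit game to leading order, and the exponent for observables of large dimension at every temperature. We also solved the one-mode game and showed that its value is not multiplicative when the black hole is hot.

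The black-hole results hold within the qubit-per-mode model of Ref. [6]. They concern Bob's uncertainty, and we make no new claim about the key rate between Alice and Bob. For the qubit game with unrestricted states, the exact exponent at a fixed temperature remains open. In particular, we do not know whether Eq. (16) is an equality for all $n$ below some temperature.
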